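\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bA}{{\bf A}}
\newcommand{\ex}[1]{\big\langle\,#1\,\big\rangle}
\newcommand{\ZN}{Z_{\rm N}}
\newcommand{\ZD}{Z_{\rm D}}
\newcommand{\ZE}{Z_{\rm E}}
\newcommand{\ZM}{Z_{\rm M}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\centerline{\large\bf Black-body radiation in compact extra dimensions and convex cavities}
\vskip 5mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\footnotesize
The Stefan-Boltzmann law in higher dimensions is extended, in the form of bounds valid at every temperature, to spaces where $n$ of the directions are confined to an arbitrary convex body. For a scalar field with Neumann walls the energy never exceeds the sum of the Stefan-Boltzmann energies of all the intermediate dimensions, each multiplied by the corresponding intrinsic volume of the body. Every coefficient in this sum is the best possible, and the sum overestimates the energy by at most a factor $5^n$. The result follows from a new inequality: the Neumann heat trace of a convex body is at most its Wills functional. For the Maxwell field with electric or magnetic walls we obtain explicit bounds in any dimension, with optimal volume and surface coefficients in the upper bound.
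\end{abstract}

\section{Introduction}

Thermal radiation does not feel a direction of space which is much shorter than its wavelength. In a world with small extra dimensions, a hot gas will therefore pass through a sequence of effective dimensions as it cools. The same happens in a flat or narrow laboratory cavity. One would like a radiation law which covers all these regimes and does not require the spectrum to be known.

For infinite space the answer is simple. Alnes, Ravndal and Wehus \cite{ARW} found that one massless degree of freedom in $j$ spatial dimensions has the pressure and energy density
\begin{equation}
 p_j={\Gamma\big({j+1\over2}\big)\over\pi^{(j+1)/2}}\,\zeta(j+1)\,T^{j+1},\qquad \rho_j=j\,p_j \label{SB}
\end{equation}
in units where $\hbar=c=k_B=1$, and that the Maxwell field gives $j-1$ times as much; see also \cite{LD}. They left the compact case open. For a torus, Ramos and Boschi-Filho \cite{RB} later replaced the sum over massive modes by an integral and obtained an approximate law with one four-dimensional and one higher-dimensional term. For other shapes there are high-temperature and semiclassical expansions \cite{asym}. These require the wavelength to be short compared with the size of the body in every direction.

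Rigorous information at all scales comes from the trace of the heat kernel. Its volume term is an upper bound for Dirichlet walls \cite{Kac} and a lower bound for Neumann walls \cite{Kroger}. The Neumann case is the one which leaves a massless field in the large dimensions, and there the upper bound is the hard part. For convex bodies the estimates of Li and Yau \cite{LY} determine the trace up to factors depending on the dimension. The most precise result we know is due to Frank and Larson \cite{FL}. It has the exact short-time volume and surface terms, but the remainder contains an unspecified constant and diverges when the body is flattened. For the Maxwell field there are estimates of the lowest frequency \cite{Savo,Pauly} and upper bounds on the frequencies by the Dirichlet ones \cite{Rohleder}. Neither gives an upper bound on the energy.

Here we take space to be $\R^m\times K$, where $K$ is any convex body in $\R^n$. It has $d=m+n$ dimensions. The case $m=3$ describes extra dimensions and $m=0$ a closed cavity. Our main result is that scalar radiation with Neumann walls has an energy $\rho$ per unit volume of $\R^m$ which satisfies
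\begin{equation}
 5^{-n}\sum_{j=0}^nV_j\,\rho_{m+j}\;\le\;\rho\;\le\;\sum_{j=0}^nV_j\,\rho_{m+j} \label{main}
\end{equation}
at every temperature. The numbers $V_j$ are the intrinsic volumes of $K$. The new content lies in the upper bound, where none of the $n+1$ coefficients can be lowered.

The geometry is introduced in the next section. In Section 3 we show that inequalities for the heat trace carry over to the energy and the pressure. The scalar field is treated in Section 4 by following many reflected Brownian paths at once, and the Maxwell field in Section 5. Three auxiliary estimates are proved in the Appendix. We consider free fields and leave out the vacuum energy throughout.

\section{Thermodynamics}

For $m\ge1$ let $p$ be the pressure along the large directions, that is, minus the free energy per unit volume of $\R^m$. Then $\rho=T\del p/\del T-p$. If $K$ has a fixed shape and size $a$, dimensional analysis makes $p/T^{m+1}$ a function of $aT$, so that
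$$
 \rho=mp+a{\del p\over\del a}
$$
Because of the last term, thermodynamics no longer fixes the dependence on temperature. We need a measure of how large $K$ is in each number of dimensions.

Such a measure is provided by Steiner's formula \cite{Schneider}. The points within a distance $r$ of $K$ fill the volume $\sum_j\kappa_{n-j}V_jr^{n-j}$, where $\kappa_k=\pi^{k/2}/\Gamma(1+k/2)$ is the volume of the unit ball in $\R^k$. This defines the intrinsic volumes. Thus $V_n=V$ is the volume of $K$, $V_{n-1}=S/2$ is half its surface area and $V_0=1$. For a rectangular box, $V_j$ is the $j$-th elementary symmetric polynomial in the sides. Each $V_j$ is continuous in $K$ and increases with $K$.

For $t>0$ we introduce the length $\tau=\sqrt{4\pi t}$. Integrating Steiner's formula against $(r/2t)e^{-r^2/4t}dr$ gives Hadwiger's identity
\begin{equation}
 W(t)\equiv\sum_{j=0}^n{V_j\over\tau^j}={1\over\tau^n}\int_{\R^n}\!d^ny\;e^{-\dist(y,K)^2/4t} \label{Wills}
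\end{equation}
This is the Wills functional of the body $K/\tau$ \cite{Wills}.

We will also need the Alexandrov-Fenchel inequalities \cite{Schneider}, which say that the sequence $\kappa_kV_{n-k}/\binom nk$ is log-concave. Its first two members are $V$ and $S/n$. Since $\binom nk\le n^k/k!$, it follows that
\begin{equation}
 V_{n-k}\le{V\over k!\,\kappa_k}\Big({S\over V}\Big)^k \label{AF}
\end{equation}

\section{Statistical mechanics}

The modes of a free field on $\R^m\times K$ have frequencies $\omega^2=\bk^2+\mu^2$, where $\bk$ is the momentum in $\R^m$ and $\mu$ runs through a discrete tower of masses. With $\beta=1/T$ we have
$$
 \rho=\sum_\mu\int\!{d^mk\over(2\pi)^m}\,{\omega\over e^{\beta\omega}-1},\qquad
 p=-T\sum_\mu\int\!{d^mk\over(2\pi)^m}\,\ln\big(1-e^{-\beta\omega}\big)
$$
For $m=0$ there is no integral, $\rho$ is the total energy and $p$ will not be used. A mode of zero frequency is then given its limiting energy $\rho_0=T$, which is also the limit $j\to0$ of $\rho_j$ in (\ref{SB}).

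Both quantities can be expressed by the heat trace $Z(t)=\sum_\mu e^{-t\mu^2}$. We expand the logarithm and use
$$
 e^{-a\omega}=\int_0^\infty\!{dt\over t}\,{a\over\tau}\,e^{-a^2/4t}e^{-t\omega^2}
$$
in each term. This gives the familiar representation
$$
 -\ln\big(1-e^{-\beta\omega}\big)=\int_0^\infty\!{dt\over t}\,f(\beta/\tau)\,e^{-t\omega^2},\qquad f(x)=x\sum_{l=1}^\infty e^{-\pi l^2x^2}
$$
The energy of the mode is minus the derivative with respect to $\beta$. The momentum integral supplies a factor $\tau^{-m}$, and therefore
\begin{equation}
 \rho=-\int_0^\infty\!{dt\over t\tau}\,f'(\beta/\tau)\,{Z(t)\over\tau^m},\qquad
 p=T\int_0^\infty\!{dt\over t}\,f(\beta/\tau)\,{Z(t)\over\tau^m} \label{transfer}
\end{equation}

Both weights are positive. This is clear for $f$. In $f'=\sum_l(1-2\pi l^2x^2)e^{-\pi l^2x^2}$ every term is negative when $x^2>1/2\pi$. For $x^2\le1/2\pi$ we use Poisson summation, $f=(1-x)/2+\sum_le^{-\pi l^2/x^2}$, and find
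$$
 f'(x)=-{1\over2}+{2\pi\over x^3}\sum_{l=1}^\infty l^2e^{-\pi l^2/x^2}\le-{1\over2}+(2\pi)^{5/2}\sum_{l=1}^\infty l^2e^{-2\pi^2l^2}<0
$$
since each term increases with $x$ in this range.

When $Z=\tau^{-j}$, the integrals (\ref{transfer}) describe one massless field in $\R^{m+j}$ and equal $\rho_{m+j}$ and $p_{m+j}$. So any bound on $Z(t)$ by powers of $\tau$, if it holds for all $t$, becomes a bound at all temperatures through the replacement
\begin{equation}
 \tau^{-j}\to\rho_{m+j}\qquad{\rm or}\qquad\tau^{-j}\to p_{m+j} \label{rule}
\end{equation}

\section{Scalar quantum field theory}

For a massless scalar field the $\mu^2$ are the eigenvalues of $-\nabla^2$ in $K$. We write $\ZN$ and $\ZD$ for the heat traces with Neumann and Dirichlet walls. Our aim is to prove that for every convex body and every $t>0$
\begin{equation}
 \ZN(t)\le W(t) \label{ZW}
\end{equation}

By scaling we may set $t=1/2$. We may also assume that the wall is smooth. Indeed, let smooth convex bodies $K_l\subset K$ increase to $K$. The Neumann eigenfunctions of $K$ can be used as trial functions in $K_l$, and the min-max principle gives $\limsup_l\mu_k^2(K_l)\le\mu_k^2(K)$ for each $k$. By Fatou's lemma, $\ZN$ for $K$ is then at most the lower limit of the traces for $K_l$, while $W$ increases with the body.

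Let $G(x,y)$ be the Neumann kernel of $e^{\nabla^2/2}$. We will show that for any points $x_1,\ldots,x_N$ in the interior of $K$
\begin{equation}
 \int_K\!d^ny\,\max_iG(x_i,y)\le\int_{\R^n}\!{d^ny\over(2\pi)^{n/2}}\,\max_ie^{-|y-x_i|^2/2} \label{multi}
\end{equation}
The right side is at most $W(1/2)$ by (\ref{Wills}). Now let the $x_i$ run through a dense sequence. Since $G$ is continuous in the interior, the maximum on the left increases to $\sup_xG(x,y)\ge G(y,y)$. The integral of $G(y,y)$ is $\ZN(1/2)$, so (\ref{multi}) implies (\ref{ZW}).

The derivation of (\ref{multi}) combines two ideas. One is the coupling by change of measure which Arnaudon, Thalmaier and Wang introduced to compare a heat kernel at two points \cite{ATW}. We use it for $N$ points simultaneously. The other is a comparison of Sudakov-Fernique type. Mourtada \cite{Mourtada} showed in this way that the Wills functional decreases under contractions. We need a version where the contraction is random and depends on time. Related comparisons for martingales are given in \cite{Shamov}.

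Let $B_s$ be standard Brownian motion in $\R^n$ and $\nu$ the outward unit normal of the wall. Then $G(x,\cdot)$ is the probability density at time $s=1$ of the reflected motion $dX=dB-\nu(X)dL$ started at $x$. Here $L$ is nondecreasing and grows only when $X$ is on the wall. We start one particle at each $x_i$, drive all of them with the same $B$ and pull them towards the first one,
\begin{equation}
 dX_i=dB-u_i\,ds-\nu(X_i)\,dL_i,\qquad u_i={X_i-X_1\over1-s} \label{SDE}
\end{equation}
In a convex region, reflected equations with Lipschitz coefficients have unique strong solutions \cite{Tanaka}. Applied to $K^N$, this defines the motion for all $s<1$.

The noise cancels in the difference of two positions. By convexity, $(X_i-X_j)\cdot\nu(X_i)\ge0$ whenever $X_i$ is on the wall, so a reflection can only bring two particles closer. Hence
$$
 d|X_i-X_j|^2\le-{2\over1-s}\,|X_i-X_j|^2ds
$$
which integrates to $|X_i-X_j|\le(1-s)|x_i-x_j|$. All the particles therefore arrive at the same point $X_1(1)$ at time $s=1$, and on the way
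\begin{equation}
 |u_i-u_j|\le|x_i-x_j| \label{contract}
\end{equation}
Since $u_1=0$, the drifts are bounded.

We now remove the drifts by means of the weights
$$
 R_i(s)=\exp\Big(\int_0^su_i\cdot dB-{1\over2}\int_0^s|u_i|^2ds'\Big)
$$
By Girsanov's theorem, $B-\int u_i\,ds$ is a standard Brownian motion when the paths are weighted with $R_i(1)$. Then $X_i$ is an ordinary reflected motion from $x_i$, and the common end point has the density $G(x_i,\cdot)$. Divide $K$ into disjoint sets on the $i$-th of which $G(x_i,\cdot)$ is the largest of the $N$ kernels, and let $\chi_i$ be their indicator functions. With brackets denoting the average over $B$, we get
\begin{equation}
 \int_K\!d^ny\,\max_iG(x_i,y)=\sum_i\ex{R_i(1)\,\chi_i(X_1(1))}\le\ex{\max_iR_i(1)} \label{maxR}
\end{equation}

It remains to compare the $R_i$ with the weights $\widetilde R_i(s)=\exp(x_i\cdot B_s-s|x_i|^2/2)$ belonging to the constant drifts $x_i$. For positive $r_1,\ldots,r_N$ and $q>1$ we replace the maximum by $\Phi(r)=(\sum_ir_i^q)^{1/q}$ and define the non-random function
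$$
 \Psi(s,r)=\ex{\Phi\big(r_1\widetilde R_1(1-s),\ldots,r_N\widetilde R_N(1-s)\big)}
$$
All derivatives of $\Phi$ with respect to the $\ln r_i$ are bounded by multiples of $\Phi$. Thus $\Psi$ is smooth and obeys the backward equation
$$
 {\del\Psi\over\del s}+{1\over2}\sum_{i,j}H_{ij}\,x_i\cdot x_j=0,\qquad H_{ij}=r_ir_j{\del^2\Psi\over\del r_i\del r_j}
$$
The matrix $H$ has two properties inherited from $\Phi$. Its rows sum to zero, because $\Psi$ is homogeneous of degree one in $r$. And $H_{ij}\le0$ for $i\ne j$, because then $\del_i\del_j\Phi=(1-q)(r_ir_j)^{q-1}\Phi^{1-2q}\le0$. Since $dR_i=R_i\,u_i\cdot dB$, It\^o's formula shows that $\Psi(s,R(s))$ has the drift
$$
 {1\over2}\sum_{i,j}H_{ij}\big(u_i\cdot u_j-x_i\cdot x_j\big)={1\over4}\sum_{i\ne j}H_{ij}\Big(|x_i-x_j|^2-|u_i-u_j|^2\Big)\le0
$$
The equality uses the first property, and the inequality uses the second together with (\ref{contract}). A positive It\^o process with non-positive drift is a supermartingale, so its average cannot increase. Consequently
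$$
 \ex{\max_iR_i(1)}\le\ex{\Psi(1,R(1))}\le\Psi(0,R(0))\le N^{1/q}\ex{\max_i\widetilde R_i(1)}
$$
We let $q\to\infty$. The last average is a Gaussian integral over $y=B_1$, and completing the square turns it into the right side of (\ref{multi}). Together with (\ref{maxR}) this proves (\ref{multi}) and thereby (\ref{ZW}).

In the opposite direction we show in the Appendix that $\ZN\ge5^{-n}W$. The rule (\ref{rule}) then gives the main result (\ref{main}), and for $m\ge1$ the same inequalities with $p$ in place of $\rho$.

To see that the upper bound is optimal, suppose that $\rho\le\sum_ic_iV_i\rho_{m+i}$ holds for all convex bodies. An interval of length $a$ has the Neumann trace $\sum_{l\ge0}e^{-t\pi^2l^2/a^2}\ge\max(1,a/\tau)$. A box with $j$ sides $a$ and $n-j$ sides $\epsilon$ therefore has $\rho\ge a^j\rho_{m+j}$. As $\epsilon\to0$ its intrinsic volumes tend to $\binom ji a^i$ for $i\le j$ and to zero for $i>j$. Letting then $a\to\infty$ we find $c_j\ge1$, and this holds for every $j$.

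We can now say how accurate the infinite-volume law is. Evaluating the trace with plane waves and using Jensen's inequality gives the known bound \cite{Kroger}
$$
 \ZN=\int\!{d^nk\over(2\pi)^n}\,\big(e^{ikx},e^{t\nabla^2}e^{ikx}\big)\ge V\!\int\!{d^nk\over(2\pi)^n}\,e^{-tk^2}={V\over\tau^n}
$$
Combining it with (\ref{main}) and (\ref{AF}), we obtain
\begin{equation}
 1\le{\rho\over V\rho_d}\le1+\sum_{k=1}^n{\rho_{d-k}\over k!\,\kappa_k\,\rho_d}\Big({S\over V}\Big)^k \label{rel}
\end{equation}
The right side is an explicit polynomial in $S/VT$. For $m\ge1$ the pressure obeys the corresponding bound. The $T^{d+1}$ law and the relation $p=\rho/d$ of \cite{ARW} thus hold with a relative error of order $S/VT$ when this number is small, whatever the shape of the convex body.

The upper bound in (\ref{main}) also applies to every compact flat manifold or orbifold, and in particular to every torus. Such a space is obtained from a convex Voronoi cell $K$ by identifying points of the wall. This restricts the trial functions and can only raise the masses above the Neumann ones.

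\section{Maxwell field and photons}

For the Maxwell field in $d\ge2$ dimensions there are two standard kinds of walls. In the Coulomb gauge, an electric or perfectly conducting wall makes the tangential part of $\bA$ vanish. A magnetic wall has $\nu\cdot\bA=0$ and $\nu_iF_{ij}=0$. The magnetic wall is the one which leaves a massless photon in the large dimensions, and we consider it for $m\ge1$.

The squared frequencies are the eigenvalues of the quadratic form
$$
 Q[\bA]=\int\Big({1\over2}F_{ij}^2+(\nabla\cdot\bA)^2\Big)
$$
on the divergence-free fields whose tangential or normal part vanishes on the wall. The condition $\nu_iF_{ij}=0$ arises as a natural boundary condition. If we drop the constraint $\nabla\cdot\bA=0$, we add the gradients of scalar functions. They are orthogonal to the physical modes and have the Dirichlet spectrum for electric walls and the non-zero Neumann spectrum for magnetic walls.

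Without the constraint the variables separate. The $m$ components along $\R^m$ are tangential and behave as Dirichlet or Neumann scalars. The other $n$ components make up a vector field on $K$, governed by the form $Q$ on $K$. We call its heat trace $Y_{\rm E}$ or $Y_{\rm M}$. After subtracting the gradients, the traces to be used in (\ref{transfer}) are
\begin{equation}
 \ZE=Y_{\rm E}+(m-1)\ZD,\qquad \ZM=Y_{\rm M}+(m-1)\ZN \label{count}
\end{equation}

We use Gaffney's inequality for convex bodies \cite{Mitrea,Pauly}. It states that a square-integrable field with finite $Q$ and either wall condition has square-integrable derivatives, and that
\begin{equation}
 Q[\bA]\ge\int_K(\del_iA_j)^2 \label{Gaffney}
\end{equation}
For fields which vanish on the wall, partial integration gives equality. Using these as trial fields, we see that both $Y_{\rm E}$ and $Y_{\rm M}$ are at least $n\ZD$.

An upper bound is less immediate, since a curved wall mixes the components. The wall condition has the form $P\bA=0$, where the projection $P$ varies along the wall. Its rank is $k=n-1$ for electric and $k=1$ for magnetic walls. The usual domination of vector by scalar heat kernels \cite{HSU} gives $Y\le n\ZN$. In the Appendix we sharpen this to
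\begin{equation}
 Y\le(n-k)\ZN+k\ZD \label{rank}
\end{equation}
which is what one would get from the right side of (\ref{Gaffney}) if $P$ were constant. Inserting these bounds in (\ref{count}) and using $\ZN\ge\ZD$, we find
\begin{equation}
 (d-1)\ZD\le\ZE\le\ZN+(d-2)\ZD,\qquad (d-1)\ZD\le\ZM\le(d-2)\ZN+\ZD \label{sandwich}
\end{equation}

For the Dirichlet trace we have
\begin{equation}
 {V\over\tau^n}-{S\over4\tau^{n-1}}\le\ZD\le{V\over\tau^n} \label{Dir}
\end{equation}
Bounds of this kind are classical \cite{Kac,vdB}, and a short derivation with these constants is included in the Appendix. From (\ref{ZW}), (\ref{sandwich}), (\ref{Dir}) and the rule (\ref{rule}) we now obtain the radiation law for photons,
\begin{equation}
 -{d-1\over4}\,S\rho_{d-1}\;\le\;\rho-(d-1)V\rho_d\;\le\;g\sum_{j=0}^{n-1}V_j\,\rho_{m+j} \label{photon}
\end{equation}
Here $g=1$ for electric walls and $g=d-2$ for magnetic walls. It holds for every convex $K$ and every temperature, and for $m\ge1$ also with $p$ in place of $\rho$. When $K$ is dilated to infinite size, it reduces to the result of \cite{ARW}.

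That limit shows that the volume coefficient $d-1$ is exact. The surface term $gS\rho_{d-1}/2$ in the upper bound cannot be lowered either. Take a box with $n-1$ sides $a$ and let the last side shrink to zero, so that $V\to0$ and $S/2\to a^{n-1}$. Between electric walls only the normal component of $\bA$ survives, and it is a single scalar in $d-1$ dimensions. Between magnetic walls a Maxwell field in $d-1$ dimensions survives, with $d-2$ polarizations. In both cases $\rho/a^{n-1}\to g\rho_{d-1}$ as $a\to\infty$, while the terms with $j<n-1$ are of lower order in $a$.

For an ordinary conducting cavity we set $m=0$ and $d=3$. Then $V_1=2b$, where $b$ is the mean width of the cavity, and the total energy $U$ satisfies
\begin{equation}
 -{\zeta(3)\over2\pi}\,ST^3\;\le\;U-{\pi^2\over15}\,VT^4\;\le\;{\zeta(3)\over2\pi}\,ST^3+{\pi\over3}\,bT^2+T
\end{equation}

In a conducting cavity the lower terms can be absorbed into the surface term, at the price of a larger constant. Let $m=0$ and $d\ge3$, let the wall be smooth, and let $a_1\ge\ldots\ge a_d$ be the semi-axes of the ellipsoid of largest volume inside $K$. We write $r=a_{d-1}$ and denote by $c$ and $C$ positive constants which depend only on $d$. Savo \cite{Savo} has shown that the lowest eigenvalue of $Q$ with electric walls is at least $c/r^2$. This is the Hodge dual of his bound for $(d-1)$-forms with absolute boundary conditions.

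By John's theorem, $K$ lies inside the same ellipsoid enlarged $d$ times. Hence $V_j$ is comparable to $a_1\cdots a_j$, and $V_j\le CSr^{j+1-d}$ for all $j$. For $\tau\le r$ the bounds above then give $\ZE\le(d-1)V\tau^{-d}+CS\tau^{1-d}$. At $\tau=r$ this is at most $CSr^{1-d}$. For $\tau>r$ the gap therefore implies
$$
 \ZE\le CSr^{1-d}e^{-c(\tau^2/r^2-1)}\le CS\tau^{1-d}
$$
Together with the lower bound in (\ref{photon}) we conclude that
\begin{equation}
 \big|\,U-(d-1)V\rho_d\,\big|\le C\,S\,T^d \label{uniform}
\end{equation}
for all smooth convex conducting cavities and all temperatures.

Finally we return to small extra dimensions with magnetic walls, where one wants to compare with the photon gas in $\R^m$. The gradients contribute $\ZN-1$ to $Y_{\rm M}$. A divergence-free field with $\nu\cdot\bA=0$ has $\int_KA_i=\int_K\nabla\cdot(x_i\bA)=0$, so each of its components is orthogonal to the constant Neumann mode. By (\ref{Gaffney}) and the min-max principle, these fields contribute at most $n(\ZN-1)$. Thus $m-1\le\ZM\le m-1+d(\ZN-1)$. For $m=3$, (\ref{ZW}) then gives
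\begin{equation}
 0\le\rho-{\pi^2\over15}\,T^4\le(n+3)\sum_{j=1}^nV_j\,\rho_{3+j}
\end{equation}
This is an explicit bound on the corrections to the four-dimensional law which were anticipated in \cite{ARW}.

\section{Conclusion}

When some directions of space are confined to a convex body, the single power of temperature in the Stefan-Boltzmann law is replaced by a sum over all the intermediate dimensions. For a scalar field with Neumann walls, the sum weighted with the intrinsic volumes is an upper bound on the energy with optimal coefficients. It is also a lower bound up to a factor depending only on the number of confined directions. For photons we have found explicit bounds in any dimension, and the upper one has the optimal volume and surface coefficients.

Convexity enters the scalar upper bound through the fact that reflections never drive two particles apart. Some such assumption is needed, since a chain of small rooms joined by narrow passages can have arbitrarily many modes of nearly zero frequency.

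We do not claim that the constants in the lower bounds are optimal, nor the coefficients with $j<n-1$ in (\ref{photon}). Rectangular boxes suggest that for electric walls these terms can be dropped altogether, and that for magnetic walls the best bound is $\rho\le\sum_j(m+j-1)V_j\rho_{m+j}$, with the proper number of polarizations in each dimension. We have not proved either statement for general convex bodies.

\section*{Appendix}

We first prove the lower bound $\ZN\ge5^{-n}W$. With an unspecified constant it also follows from \cite{LY}. By scaling we take $t=1$. Let $G_t$ be the Neumann kernel of $e^{t\nabla^2}$. For $x\in K$ we have $(y-x)\cdot\nu\ge0$ at points $y$ of the wall, so Gauss' theorem gives ${d\over dt}\int_KG_t(x,y)|y-x|^2d^ny\le2n$. The probability density $\varphi=G_{1/2}(x,\cdot)$ thus has second moment at most $n$ about $x$. Put $h(x)=\int_Ke^{-|x-y|^2/2}d^ny$. Two applications of Jensen's inequality give
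$$
 \ln G_1(x,x)=\ln\!\int_K\varphi^2\ge\int_K\varphi\ln\varphi\ge\int_K\varphi\,\ln{e^{-|x-y|^2/2}\over h(x)}\ge-{n\over2}-\ln h(x)
$$
Inserting a normalized Gaussian, we therefore have
$$
 \ZN(1)\ge{e^{-n/2}\over(8\pi)^{n/2}}\int_{\R^n}\!d^nz\,I(z),\qquad I(z)=\int_K\!d^nx\,{e^{-|z-x|^2/8}\over h(x)}
$$
Fix $z$ and let $a$ be the nearest point of $K$. Let brackets now denote the average over $x\in K$ with the density $e^{-|x-a|^2/2}/h(a)$, and put $\eta=\ex{|x-a|^2}$. Gauss' theorem for the field $(x-a)e^{-|x-a|^2/2}$ shows that $\eta\le n$. By Pr\'ekopa's theorem $\ln h$ is concave, and its gradient at $a$ is $\ex{x-a}$. Hence $\ex{\ln h(x)-\ln h(a)}\le|\ex{x-a}|^2\le\eta$. Using also $|z-x|^2\le2|z-a|^2+2|x-a|^2$ and Jensen's inequality, we get
$$
 I(z)=\Big\langle\,{h(a)\over h(x)}\,e^{|x-a|^2/2-|z-x|^2/8}\Big\rangle\ge e^{-\eta+\eta/2-\eta/4-|z-a|^2/4}\ge e^{-3n/4}e^{-\dist(z,K)^2/4}
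$$
By (\ref{Wills}) it follows that $\ZN(1)\ge(\sqrt2\,e^{5/4})^{-n}W(1)$, and $\sqrt2\,e^{5/4}<5$.

\medskip
Next we derive (\ref{Dir}). By the Feynman-Kac formula, $\tau^n\ZD$ is the average volume of the set of $x$ for which $x+\gamma\subset K$. Here $\gamma$ is a Brownian loop from the origin, of duration $2t$. This gives the upper bound.

For the lower bound let $K$ first be a polytope with faces of area $S_\alpha$ and normals $\nu_\alpha$. Let $\gamma_\alpha$ be a point of the loop where $\nu_\alpha\cdot\gamma$ is largest. If $x\in K$ but $x+\gamma\not\subset K$, take the largest $\lambda\in[0,1)$ with $x+\lambda\gamma\subset K$. Then $x+\lambda\gamma_\alpha$ lies on the face $\alpha$ for some $\alpha$. So $x$ belongs to the prism swept out when that face is moved by $-\gamma_\alpha$, which has the volume $S_\alpha\,\nu_\alpha\cdot\gamma_\alpha$. By the reflection principle, $\nu_\alpha\cdot\gamma_\alpha$ exceeds $y>0$ with probability $e^{-y^2/t}$, so its mean is $\sqrt{\pi t}/2=\tau/4$. The average lost volume is thus at most $S\tau/4$. A general $K$ is approximated by inscribed polytopes, which have smaller Dirichlet traces.

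\medskip
It remains to prove (\ref{rank}). For $\alpha>0$ consider the form
$$
 Q_\alpha[\bA]=\int_K(\del_iA_j)^2+\alpha\int_{\del K}|P\bA|^2
$$
on all vector fields with square-integrable derivatives. On fields which satisfy the wall condition it is at most $Q$, by (\ref{Gaffney}). The min-max principle then shows that $Y$ is at most the heat trace of $Q_\alpha$.

We replace the wall term by a bounded potential. Choose the origin inside $K$ and write $x=r\sigma$ with $\sigma\in\del K$, so that $d^nx=r^{n-1}(\sigma\cdot\nu)\,dr\,dS$. By convexity $\sigma\cdot\nu$ is bounded away from zero. Define $P(r\sigma)=P(\sigma)$ and
$$
 v(r\sigma)={\alpha\over\epsilon\,r^{n-1}\,\sigma\cdot\nu}\qquad{\rm for}\quad1-\epsilon<r<1
$$
with $v=0$ elsewhere and $\epsilon<1/2$. Then $\int_Kv|P\bA|^2$ is the average of $\alpha\int|P(\sigma)\bA(r\sigma)|^2dS$ over this interval of $r$. The Schwarz inequality along the rays gives $\int|\bA(r\sigma)-\bA(\sigma)|^2dS\le C_K\epsilon\int_K(\del_iA_j)^2$. With the trace theorem, the potential term and the wall term therefore differ by at most $C_K\alpha\sqrt\epsilon\int_K[(\del_iA_j)^2+\bA^2]$. So each eigenvalue of the Neumann operator $-\nabla^2+vP$ tends to the corresponding eigenvalue of $Q_\alpha$ as $\epsilon\to0$. The heat traces converge too, since they are dominated term by term by $n\ZN$. In the same way, the trace for the scalar operator $-\nabla^2+v$ tends to the one with the Robin condition $\del_\nu\phi+\alpha\phi=0$.

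The Trotter product formula converges in trace norm when one of the two semigroups is trace class and both generators are non-negative \cite{NZ}. Thus, with $x_{M+1}=x_1$,
$$
 \Tr e^{t(\nabla^2-vP)}=\lim_{M\to\infty}\int_{K^M}\Big(\prod_{l=1}^Md^nx_l\,G_{t/M}(x_l,x_{l+1})\Big)\,{\rm tr}\prod_{l=1}^Me^{-tv(x_l)P(x_l)/M}
$$
By Horn's inequality \cite{Horn}, any $n\times n$ matrices satisfy $|{\rm tr}(E_1\cdots E_M)|\le\sum_i\prod_ls_i(E_l)$, where $s_1\ge\ldots\ge s_n$ are the singular values. Our $l$-th matrix has $n-k$ singular values equal to $1$ and $k$ equal to $e^{-tv(x_l)/M}$. Therefore
$$
 {\rm tr}\prod_le^{-tv(x_l)P(x_l)/M}\le n-k+k\prod_le^{-tv(x_l)/M}
$$
The kernels $G_{t/M}$ are positive, so we can insert this bound and use the Trotter formula once more for the scalar operator. The result is
$$
 \Tr e^{t(\nabla^2-vP)}\le(n-k)\ZN+k\,\Tr e^{t(\nabla^2-v)}
$$
We let first $\epsilon\to0$ and then $\alpha\to\infty$. In the last limit the Robin eigenvalues increase to the Dirichlet ones, and (\ref{rank}) follows.

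\end{document}
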